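\documentclass{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]

\renewcommand{\Re}{\textup{Re}\,}
\newcommand{\dup}{\textup{d}}
\newcommand{\eup}{\textup{e}}
\newcommand{\iup}{\textup{i}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\A}[1]{\textup{A}_{#1}}
\newcommand{\xa}[1]{x^{(#1)}}
\newcommand{\ma}[1]{m^{(#1)}}
\newcommand{\ea}[1]{e^{(#1)}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The $\A{n}$ Selberg integral with arbitrary exponents]
{The $\A{n}$ Selberg integral with arbitrary exponents and dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Warnaar's $\A{n}$ Selberg integral requires all but one of the exponents at
one endpoint to be trivial, and the numbers of variables to increase along the
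Dynkin diagram. We remove both restrictions. The integral becomes a product of
gamma functions times an explicit hypergeometric series with completely
factorised terms. On Warnaar's chain the series terminates for integer
exponents, and for dominant integral weights the number of summations is bounded
independently of the dimension of the integral.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{$\A{n}$ Selberg integrals}
For $x=(x_1,\dots,x_k)$ and $y=(y_1,\dots,y_\ell)$ write
\[
\Delta(x)=\prod_{1\leq i<j\leq k}(x_j-x_i),\qquad
\Delta(x,y)=\prod_{i=1}^k\prod_{j=1}^{\ell}(x_i-y_j).
\]
Selberg's integral \cite{Selberg44} evaluates the integral of
$\Delta(x)^{2\gamma}\prod_i x_i^{\beta-1}(1-x_i)^{\alpha-1}$ over
$0<x_1<\dots<x_k<1$ as a product of gamma functions.
The Knizhnik--Zamolodchikov equations for $\mathfrak{sl}_{n+1}$ \cite{SV91}
lead to a version with $n$ sets of variables
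$\xa{s}=(\xa{s}_1,\dots,\xa{s}_{k_s})$ and integrand
\begin{equation}\label{Psi}
\Psi=\prod_{s=1}^n\biggl[\abs{\Delta(\xa{s})}^{2\gamma}
\prod_{i=1}^{k_s}\abs{\xa{s}_i}^{\beta_s-1}\abs{1-\xa{s}_i}^{\alpha_s-1}\biggr]
\prod_{s=1}^{n-1}\abs{\Delta(\xa{s},\xa{s+1})}^{-\gamma}.
\end{equation}
The exponents $\alpha_s$ encode a highest weight
$\sum_s(1-\alpha_s)\Lambda_s/\gamma$ placed at the point $1$, where the
$\Lambda_s$ are the fundamental weights. The $\beta_s$ encode a second weight
placed at $0$. Mukhin and Varchenko \cite{MV00} predicted a gamma product
whenever the corresponding space of singular vectors has dimension one.
For a weight at $1$ proportional to $\Lambda_n$, this product was found by
Tarasov and Varchenko \cite{TV03} when $n=2$ and by Warnaar \cite{Warnaar09}
for all $n$.

Their integration chain may be described by a piecewise constant weight.
Let $k\leq\ell$, $x_1<\dots<x_k$ and $y_1<\dots<y_\ell$. On the region
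\begin{equation}\label{interlace}
x_i<y_{\ell-k+i}\qquad(1\leq i\leq k)
\end{equation}
put
\begin{equation}\label{w}
w(x,y)=\prod_{i=1}^k\frac{\sin(\pi n_i\gamma)}{\sin(\pi(\ell-k+i)\gamma)},
\qquad n_i=\#\{j:y_j>x_i\}-k+i.
\end{equation}
We always assume that the denominators in \eqref{w} are nonzero, and set
$k_0=k_{n+1}=0$. The following is \cite[Theorem 1.2]{Warnaar09} in the
variables $x=1-t$.

\begin{theorem}[Warnaar]\label{thmW}
Let $k_1\leq\dots\leq k_n$, $\alpha_1=\dots=\alpha_{n-1}=1$ and
$\alpha_n=\alpha$. Let $\alpha$ and the $\beta_s$ have positive real parts, and
let $\abs{\Re\gamma}$ be sufficiently small. Then the integral of
$\Psi\prod_{s<n}w(\xa{s},\xa{s+1})$ over
$0<\xa{s}_1<\dots<\xa{s}_{k_s}<1$, with \eqref{interlace} imposed on each pair
$(\xa{s},\xa{s+1})$, is equal to
\begin{multline*}
G_{k_1,\dots,k_n}(\alpha;\beta_1,\dots,\beta_n)
:=\prod_{s=1}^n\prod_{i=1}^{k_s}
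\frac{\Gamma(\alpha_s+(i-k_{s+1}-1)\gamma)\Gamma(i\gamma)}{\Gamma(\gamma)}\\
\times\prod_{1\leq s\leq r\leq n}\prod_{i=1}^{k_s-k_{s-1}}
\frac{\Gamma(\beta_s+\cdots+\beta_r+(i+s-r-1)\gamma)}
{\Gamma(\alpha_r+\beta_s+\cdots+\beta_r+(i+s-r+k_r-k_{r+1}-2)\gamma)}.
\end{multline*}
\end{theorem}

This theorem has been extended by inserting one Jack polynomial
\cite[Theorem 6.1]{Warnaar09}, two Jack polynomials \cite{ARW21} or a
generalised Jack polynomial \cite{YCWZ26}, and it has an elliptic analogue
\cite{ARW23}. There are also companion integrals in which
$\alpha_{n-1}+\alpha_n=\gamma+1$ \cite{ARW21,Warnaar10}.
In each case only one parameter among the $\alpha_s$ is free.
The binomial theorem for Jack polynomials, combined with the first of these
results, frees $\alpha_1$ as well, at the cost of a series.
For $n=2$ and integration over the complex plane, Fateev and Litvinov
\cite{FL09} treated the weights $m\Lambda_1+\varkappa\Lambda_2$ and obtained an
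integral of dimension $4m$. For generic weights, $q$-deformed expansions have
been proposed on the basis of topological string theory \cite{CPT20,MP15}.
We know of no earlier evaluation at $q=1$, for general $n$, in which all the
$\alpha_s$ are free. The purpose of this paper is to give one, and to allow
arbitrary $k_1,\dots,k_n$ at the same time.

\subsection{Main results}
Let $k_1,\dots,k_n$ be any nonnegative integers. Fix a set
$J\subseteq\{1,\dots,n\}$ that contains $n$ and every $s$ with $k_s>k_{s+1}$.
Cutting $\{1,\dots,n\}$ after each element of $J$ divides it into intervals,
which we call \emph{runs}. Define
\begin{multline}\label{IJ}
I_J=\int\prod_{s=1}^n\biggl[\Delta(\xa{s})^{2\gamma}
\prod_{i=1}^{k_s}(\xa{s}_i)^{\beta_s-1}(1-\xa{s}_i)^{\alpha_s-1}\biggr]\\
\times\prod_{s\notin J}\frac{w(\xa{s},\xa{s+1})}
{\abs{\Delta(\xa{s},\xa{s+1})}^{\gamma}}
\prod_{s\in J}\prod_{i=1}^{k_s}\prod_{j=1}^{k_{s+1}}
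(1-\xa{s}_i\xa{s+1}_j)^{-\gamma}\,\dup x.
\end{multline}
The integration is over $0<\xa{s}_1<\dots<\xa{s}_{k_s}<1$, with
\eqref{interlace} imposed on $(\xa{s},\xa{s+1})$ for $s\notin J$.

For $J=\{n\}$ this is the integral of $\Psi$ over the chain of
Theorem~\ref{thmW}. For any other $J$ it is still an integral of $\Psi$.
Indeed, substituting $\xa{s}_i\mapsto1/\xa{s}_i$ in every second run turns the
integrand into \eqref{Psi} times the weights $w$, with $\beta_s$ replaced in
those runs by
\[
1-\alpha_s-\beta_s+(k_{s-1}-2k_s+k_{s+1}+2)\gamma.
\]
The runs then lie alternately in $(0,1)$ and $(1,\infty)$.

The evaluation of \eqref{IJ} contains a free complex parameter $c$. Put
\begin{equation}\label{u}
u_s=c+\sum_{r=1}^{s-1}(\alpha_r-\gamma)\qquad(1\leq s\leq n+1)
\end{equation}
and, for $1\leq s\leq n$,
\begin{gather*}
a_s=\begin{cases}u_s+\alpha_s&s\in J,\\ 1&s\notin J,\end{cases}\\
p_s=u_s+(k_{s-1}-k_s+1)\gamma,\qquad
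d_s=\beta_s+u_{s+1}+(k_s-k_{s+1})\gamma.
\end{gather*}
Given $s$ and $1\leq i\leq k_s$, let $r$ be the least element of the run of $s$
such that $i\leq k_r$. We say that $i$ lies in the $r$th \emph{block}, and set
\[
\ea{s}_i=(k_r-i)\gamma+\sum_{j=r}^{s-1}(\beta_j-\gamma).
\]

Our sums range over arrays $m=(\ma{1},\dots,\ma{n})$, where each
$\ma{s}=(\ma{s}_1,\dots,\ma{s}_{k_s})$ is a sequence of nonnegative integers
that is weakly decreasing on every block, and
\[
\ma{s}_i\leq\ma{s+1}_i\qquad(s\notin J,~1\leq i\leq k_s).
\]
Write $\abs{\ma{s}}=\sum_i\ma{s}_i$ and $\|m\|=\sum_{s\in J}\abs{\ma{s}}$.
Only finitely many arrays have a given value of $\|m\|$.

For $N\in\mathbb Z$ let $(a)_N=\Gamma(a+N)/\Gamma(a)$. In the next two formulas
$e,m$ stand for $\ea{s},\ma{s}$, and $e',m'$ stand for $\ea{s+1},\ma{s+1}$.
To the $s$th vertex of the Dynkin diagram we attach
\begin{multline}\label{T}
T_s=\prod_{1\leq i<j\leq k_s}\frac{e_i-e_j+m_i-m_j}{e_i-e_j}\,
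\frac{(e_i-e_j+\gamma)_{m_i-m_j}}{(e_i-e_j+1-\gamma)_{m_i-m_j}}\\
\times\prod_{i=1}^{k_s}
\frac{(e_i+p_s)_{m_i}(e_i+\beta_s)_{m_i}}{(e_i+1)_{m_i}(e_i+d_s)_{m_i}},
\end{multline}
and to the edge that follows it we attach
\begin{equation}\label{R}
R_s=\begin{cases}
\displaystyle\prod_{i=1}^{k_s}\prod_{j=1}^{k_{s+1}}
\frac{(e'_j-e'_i+1-\gamma)_{m'_j-m_i}}{(e'_j-e'_i+1)_{m'_j-m_i}}
& s\notin J,\\[5mm]
\displaystyle\prod_{i=1}^{k_s}\prod_{j=1}^{k_{s+1}}
\frac{(e_i+e'_j+d_s)_{m_i+m'_j}}{(e_i+e'_j+d_s+\gamma)_{m_i+m'_j}}
& s\in J.
\end{cases}
\end{equation}
These are rational functions of the parameters, and $R_n=1$.

Call the parameters \emph{admissible} if \eqref{IJ}, without the factors $w$,
converges absolutely when each $\alpha_s$ is replaced by
$\min\{\Re\alpha_s,\Re a_s\}$ and the exponent $-\gamma$ in the last product is
replaced by $\min\{-\Re\gamma,0\}$.

\begin{theorem}[General $\A{n}$ Selberg integral]\label{thmA}
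For arbitrary $k_1,\dots,k_n\geq0$, any $J$ as above and admissible
$\alpha_1,\dots,\alpha_n,\beta_1,\dots,\beta_n,\gamma,c\in\mathbb C$,
\begin{equation}\label{main}
I_J=\prod_{\textup{runs }[r,s]}G_{k_r,\dots,k_s}(a_s;\beta_r,\dots,\beta_s)\;
\sum_{N=0}^{\infty}\,\sum_{\|m\|=N}\,\prod_{s=1}^nT_sR_s.
\end{equation}
The series over $N$ converges absolutely.
\end{theorem}

On Warnaar's chain one value of $c$ allows us to dispense with $\ma{n}$. The
resulting series truncates for special values of the exponents.

\begin{theorem}\label{thmB}
Let $n\geq2$, $k_1\leq\dots\leq k_n$ and $J=\{n\}$. Choose $c$ so that
$u_n=1-\gamma$. Assume that \eqref{IJ}, without the factors $w$, converges
absolutely when $\alpha_s$ is replaced by $\min\{\Re\alpha_s,1\}$ for all $s<n$.
Then
\begin{multline}\label{mono}
I_{\{n\}}=G_{k_1,\dots,k_n}(\alpha_n;\beta_1,\dots,\beta_n)
\sum_{N=0}^{\infty}\,
\sum_{\substack{\ma{1},\dots,\ma{n-1}\\ \abs{\ma{n-1}}=N}}
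\prod_{s=1}^{n-1}T_s\prod_{s=1}^{n-2}R_s\\
\times\prod_{i=1}^{k_{n-1}}
\frac{(\ea{n}_i+\beta_n)_{\ma{n-1}_i}}
{(\ea{n}_i+\alpha_n+\beta_n+(k_n-1)\gamma)_{\ma{n-1}_i}},
\end{multline}
and the series over $N$ converges absolutely.

Suppose moreover that $\alpha_s=1+\nu'_s-\nu_s\gamma$ for $s<n$, with
nonnegative integers $\nu_s,\nu'_s$. Put $N_r=\nu_r+\cdots+\nu_{n-1}$ and
$N'_r=\nu'_r+\cdots+\nu'_{n-1}$. Then the sum may be restricted to those arrays
for which, for every $r<n$, at most $N_r$ entries in the $r$th block of
$\ma{n-1}$ exceed $N'_r$.
\end{theorem}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item
By H\"older's inequality the parameters are admissible if all $\alpha_s$,
$\beta_s$ and $a_s$ have positive real parts and $\abs{\Re\gamma}$ is small
enough. Thus Theorem~\ref{thmA} applies, with $c=0$ say, to any $\alpha_s$ and
$\beta_s$ in the right half-plane. If $\Re\alpha_s\geq1$ for $s<n$, the
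hypothesis of Theorem~\ref{thmB} asks only that Warnaar's integral converge
absolutely.

\item
The formulas are written for parameters at which no denominator vanishes. We
shall see that the gamma product times each inner sum is holomorphic. At
exceptional parameters it is to be read as a limit.

\item
If $\alpha_1,\dots,\alpha_{n-1}$ are positive integers, then all $N_r=0$ and
\eqref{mono} is a finite sum. The integral is then Warnaar's product times an
explicit rational function. For $\alpha_1=\dots=\alpha_{n-1}=1$ only the term
$m=0$ remains, which is Theorem~\ref{thmW}. That theorem is used in our proof to
evaluate this one term.

\item
If all $\nu'_s=0$, the weight at $1$ is $\sum_{s<n}\nu_s\Lambda_s$ plus an
arbitrary multiple of $\Lambda_n$. The series \eqref{mono} then has at most
$\sum_{r<n}(n-r)N_r$ summation indices, however large the $k_s$ are. This is an
analogue, for real integrals of any rank, of the dimension reduction of Fateev
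and Litvinov \cite{FL09}.

\item
One cannot hope to replace the series by a gamma product. Already for $n=2$ and
$k_1=k_2=1$ it is a ${}_3F_2(1)$ with five independent parameters, and Wimp
\cite{Wimp83} showed that this has no such evaluation.

\item
For generic exponents $\Psi$ has integration cycles other than those of
\eqref{IJ}. Our results cover every dimension vector, but not every cycle.
\end{enumerate}

Our method is to split the factors at $x=1$ into pairs attached to the edges of
the Dynkin diagram, in such a way that each edge acts on Jack polynomials with
factorised coefficients. The idea of breaking a generic vertex operator into
semi-degenerate ones comes from gauge theory \cite{Gaiotto12,Wyllard09}, and the
pairs we use are those of the companion integrals of \cite{ARW21,Warnaar10}.

\subsection{Outline}
Section~\ref{sec2} collects facts about Jack polynomials, including an operator
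identity of Pfaff--Saalsch\"utz type. In Section~\ref{sec3} we compute the
action of the two kinds of edge. Theorem~\ref{thmA} is proved in
Section~\ref{sec4} and Theorem~\ref{thmB} in Section~\ref{sec5}.
Section~\ref{sec6} contains examples.

\section{Jack polynomials}\label{sec2}
In this section and the next, $\gamma$ is an irrational number in $(0,1)$.

\subsection{Preliminaries}
Let $P_\eta=P_\eta^{(1/\gamma)}$ be the monic Jack polynomial indexed by the
partition $\eta$. It vanishes in $k$ variables if $\eta$ has more than $k$
parts. The facts below may be found in \cite[Chapter VI]{Macdonald95} and
\cite{Stanley89}. With $\mathsf a$ and $\mathsf l$ the arm- and leg-lengths of
a square, put
\begin{gather*}
h_\eta=\prod_{\square\in\eta}(\mathsf a+(\mathsf l+1)\gamma),\qquad
h'_\eta=\prod_{\square\in\eta}(\mathsf a+1+\mathsf l\gamma),\\
[b]_\eta=\prod_{i\geq1}(b-(i-1)\gamma)_{\eta_i}
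=\prod_{(i,j)\in\eta}\bigl(b+j-1-(i-1)\gamma\bigr).
\end{gather*}
For $f$ a symmetric function, $f[x+t]$ is obtained by adding $t$ to every power
sum in $x$, and $f[t]$ by setting every power sum equal to $t$. We have
\begin{equation}\label{Cauchy}
\sum_\eta\frac{h_\eta}{h'_\eta}P_\eta(x)P_\eta(y)=\prod_{i,j}(1-x_iy_j)^{-\gamma},
\qquad P_\eta[t]=\frac{[t\gamma]_\eta}{h_\eta}.
\end{equation}
For $\eta$ with at most $k$ parts,
\begin{subequations}\label{U}
\begin{align}
U_k(\eta)&:=P_\eta[k]=\frac{[k\gamma]_\eta}{h_\eta}
=\prod_{1\leq i<j\leq k}
\frac{((j-i+1)\gamma)_{\eta_i-\eta_j}}{((j-i)\gamma)_{\eta_i-\eta_j}},\\
U'_k(\eta)&:=\frac{[1+(k-1)\gamma]_\eta}{h'_\eta}
=\prod_{1\leq i<j\leq k}
\frac{(1+(j-i)\gamma)_{\eta_i-\eta_j}}{(1+(j-i-1)\gamma)_{\eta_i-\eta_j}}.
\end{align}
\end{subequations}
In $k$ variables, $(x_1\cdots x_k)^LP_\eta=P_{\eta+(L^k)}$. The $P_\eta$ are
orthogonal for the scalar product
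\[
\langle f,g\rangle_k=\frac1{k!}\int_{\abs{x_1}=\dots=\abs{x_k}=1}
f(x)g(x^{-1})\prod_{i<j}\Bigl(2-\frac{x_i}{x_j}-\frac{x_j}{x_i}\Bigr)^{\gamma}
\prod_{i=1}^k\frac{\dup x_i}{2\pi\iup x_i},
\]
and by \cite[\S VI.10]{Macdonald95}
\begin{equation}\label{norm}
\frac{h_\eta}{h'_\eta}\langle P_\eta,P_\eta\rangle_k
=\frac{[k\gamma]_\eta}{[1+(k-1)\gamma]_\eta}\,\langle1,1\rangle_k.
\end{equation}

Let $z$ be a formal variable. On power series in $z$ whose coefficients are
symmetric polynomials, define operators
\[
M(b)f=f\prod_i(1-zx_i)^{-b},\qquad D_bP_\eta=[b]_\eta P_\eta.
\]
By the Pieri rules, $M(\gamma)P_\zeta$ involves only those $P_\xi$ for which
$\xi/\zeta$ is a horizontal strip, and $M(-1)P_\zeta$ only those for which it is
a vertical strip. We need a third rule. In $\ell$ variables,
\begin{equation}\label{Pieri}
M(1-\gamma)P_\zeta=\sum_{\xi\supseteq\zeta}z^{\abs{\xi}-\abs{\zeta}}
U_\ell(\zeta)U'_\ell(\xi)\prod_{i,j=1}^{\ell}
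\frac{(1+(i-j-1)\gamma)_{\xi_j-\zeta_i}}{(1+(i-j)\gamma)_{\xi_j-\zeta_i}}\,P_\xi.
\end{equation}
This is the case $m=n=\ell$ of \cite[Theorem 2.1]{Warnaar09} with $t=q^\gamma$
and $q\to1$, combined with the binomial theorem
$M(b)1=\sum_\eta z^{\abs{\eta}}[b]_\eta P_\eta/h'_\eta$.

\subsection{An operator identity}
The next lemma is the Jack case of the Pfaff--Saalsch\"utz sum of Rains
\cite{Rains05} for skew Macdonald polynomials. We include a short proof.

\begin{lemma}\label{lemPS}
In $\ell$ variables, and for generic $a,b,v$,
\begin{equation}\label{PS}
M(b-a)\,D_aD_v^{-1}\,M(v-b)=D_bD_v^{-1}\,M(v-a)\,D_aD_b^{-1}.
\end{equation}
Both sides have matrix entries polynomial in $a$ and $b$. Hence the identity
extends to all $a$ and $b$ as long as $D_v$ is invertible.
\end{lemma}

\begin{proof}
Write $\partial_i=\partial/\partial x_i$ and $X=x_1+\cdots+x_\ell$. The operator
\[
H=\frac12\sum_ix_i^2\partial_i^2+\gamma\sum_{i\neq j}\frac{x_i^2}{x_i-x_j}\partial_i
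-(\ell-1)\gamma\sum_ix_i\partial_i
\]
has eigenvalue $\sum_{(i,j)\in\eta}(j-1-(i-1)\gamma)$ on $P_\eta$
\cite[Theorem 3.1]{Stanley89}, and $[H,X]=\sum_ix_i^2\partial_i$. Multiplication
by $X$ adds one square to a partition. Therefore
\[
D_aXD_a^{-1}=aX+[H,X]=\sum_i(x_i^2\partial_i+ax_i).
\]
Exponentiating this first-order operator, and writing $E=\eup^{zX}$, we find
\[
(D_aED_a^{-1}f)(x)=\prod_i(1-zx_i)^{-a}\,
f\Bigl(\frac{x_1}{1-zx_1},\dots,\frac{x_\ell}{1-zx_\ell}\Bigr).
\]
It follows that $M(b-a)=D_bED_b^{-1}D_aE^{-1}D_a^{-1}$. Insert this and the
corresponding formula for $M(v-b)$ into the left-hand side of \eqref{PS}. As the
operators $D$ commute, the result is
\[
D_b\,\bigl(ED_aD_v^{-1}E^{-1}\bigr)\,D_b^{-1}.
\]
The bracket does not depend on $b$, and taking $b=a$ shows that it equals
$D_v^{-1}M(v-a)D_a$. This proves \eqref{PS}. The last claim holds because
$[b]_\xi/[b]_\zeta$ is a polynomial in $b$ for $\zeta\subseteq\xi$.
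\end{proof}

\section{Two integral transforms}\label{sec3}

\subsection{Edges inside a run}
For $k\leq\ell$ let $K$ be the linear map from symmetric polynomials in
$x_1,\dots,x_k$ to symmetric polynomials in $y_1,\dots,y_\ell$ given by
\[
KP_\eta(x)=\frac{[k\gamma]_\eta}{[1+(k-1)\gamma]_\eta}\,P_\eta(y).
\]
Its realisation as an integral over circles goes back to \cite{AMOS95}, and the
passage from circles to the real chain is also used in \cite{YCWZ26}.

\begin{lemma}\label{lemK}
There is a nonzero constant $C=C(k,\ell,\gamma)$ such that, for every symmetric
polynomial $f$ and all $0<y_1<\dots<y_\ell<1$,
\[
\int f(x)\,w(x,y)\,\frac{\Delta(x)^{2\gamma}}{\abs{\Delta(x,y)}^{\gamma}}
\prod_{i=1}^kx_i^{(\ell-k+1)\gamma-1}\,\dup x=C\,(Kf)(y).
\]
The integration is over $0<x_1<\dots<x_k$ subject to \eqref{interlace}.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be a smooth positively oriented curve that is star-shaped
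about $0$ and encloses $[0,y_\ell]$. Using principal branches, put
\[
Z=\frac1{k!}\int_{\mathcal C^k}f(x)
\prod_{i<j}\Bigl(2-\frac{x_i}{x_j}-\frac{x_j}{x_i}\Bigr)^{\gamma}
\prod_{i,j}\Bigl(1-\frac{y_j}{x_i}\Bigr)^{-\gamma}
\prod_{i=1}^k\frac{\dup x_i}{2\pi\iup x_i}.
\]
The integrand is holomorphic where the $x_i$ have distinct arguments. On
$\mathcal C^k$ two arguments coincide only if $x_i=x_j$, and there the integrand
tends to zero. By Stokes' theorem $Z$ is unchanged under radial deformations of
$\mathcal C$. On the unit circle, \eqref{Cauchy} and \eqref{norm} give
$Z=\langle1,1\rangle_k\,(Kf)(y)$.

Now take the ellipse $x=\cos^2((\phi-\iup\epsilon)/2)$, $-\pi<\phi\leq\pi$, and
let $\epsilon\to0^+$. With $\delta=(\ell-k+1)\gamma>0$, the modulus of the
integrand is at most a constant times
\[
\prod_i\Bigl(\abs{x_i}^{\delta-1}\prod_j\abs{x_i-y_j}^{-\gamma}\,\abs{\dup x_i}\Bigr).
\]
Write $y_j=\cos^2(\psi_j/2)$, and recall that
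$\abs{\sin(\theta+\iup\epsilon)}\geq\abs{\sin\theta}$ for real $\theta$. Then
$\abs{x}^{\delta-1}\abs{\dup x}$ is at most a constant times
$(1+\abs{\cos(\phi/2)}^{2\delta-1})\dup\phi$, and
\[
\abs{x-y_j}\geq\Bigl\lvert\sin\frac{\phi-\psi_j}2\,\sin\frac{\phi+\psi_j}2\Bigr\rvert.
\]
Since $\gamma<1$, dominated convergence applies.

It remains to find the limiting phases. Suppose that $x_i<x_j$ in the limit, so
that $\abs{\phi_i}>\abs{\phi_j}$. On the ellipse $\arg x$ is an odd increasing
function of $\phi$, so $\arg(x_j/x_i)$ has the sign of $-\phi_i$. As
$\abs{x_j/x_i}>1$, the number $2-x_i/x_j-x_j/x_i$ approaches the negative axis
with imaginary part of the sign of $\phi_i$. The pair therefore contributes the
phase $\exp(\pi\iup\gamma\sgn\phi_i)$. Similarly, each $y_j>x_i$ contributes
$\exp(-\pi\iup\gamma\sgn\phi_i)$.

Order the limit points as $x_1<\dots<x_k$. The total phase is then
$\prod_i\exp(-\pi\iup n_i\gamma\sgn\phi_i)$, with $n_i$ as in \eqref{w}. Summing
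over the two sides of the interval for each variable gives
\[
Z=\int_{0<x_1<\dots<x_k<1}f(x)\,
\frac{\Delta(x)^{2\gamma}}{\abs{\Delta(x,y)}^{\gamma}}
\prod_{i=1}^k\frac{\sin(\pi n_i\gamma)}{\pi}\,x_i^{\delta-1}\,\dup x.
\]
If \eqref{interlace} fails, some $n_i\leq0$. Since $n_k\geq0$ and
$n_j\geq n_{j+1}-1$ for all $j<k$, one of the $n_j$ is then zero and the
integrand vanishes. Where \eqref{interlace} holds, the product of sines is a
nonzero constant multiple of $w(x,y)$.
\end{proof}

The operator $M(b)$ does not have factorised matrix entries for general $b$.
The following combination does.

\begin{proposition}\label{propIn}
Let $k\leq\ell$, let $\zeta$ have at most $k$ parts and let $u$ be generic. Then
\begin{multline*}
M(u)\,K\,M(1-\gamma-u)P_\zeta
=\sum_{\xi\supseteq\zeta}z^{\abs{\xi}-\abs{\zeta}}\,
\frac{[\ell\gamma]_\zeta\,U_k(\zeta)}{[u+k\gamma]_\zeta}\,
\frac{[u+k\gamma]_\xi\,U'_\ell(\xi)}{[1+(\ell-1)\gamma]_\xi}\\
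\times\prod_{i=1}^k\prod_{j=1}^{\ell}
\frac{(1+(i-j-1)\gamma)_{\xi_j-\zeta_i}}{(1+(i-j)\gamma)_{\xi_j-\zeta_i}}\,P_\xi(y),
\end{multline*}
where $\xi$ has at most $\ell$ parts.
\end{proposition}

\begin{proof}
Put $a=k\gamma$, $v=1+(k-1)\gamma$ and $b=u+k\gamma$. Restriction from $\ell$ to
$k$ variables commutes with $M$. Its composition with $K$ is $D_aD_v^{-1}$,
because $[k\gamma]_\eta=0$ when $\eta$ has more than $k$ parts. The left-hand
side is thus the left-hand side of \eqref{PS}, acting on $P_\zeta$ in $\ell$
variables. Since $v-a=1-\gamma$, we may expand the right-hand side of \eqref{PS}
by \eqref{Pieri}. To obtain the stated form, use
$[k\gamma]_\zeta U_\ell(\zeta)=[\ell\gamma]_\zeta U_k(\zeta)$, and note that the
factors of \eqref{Pieri} with $i>k$ telescope to
$[v]_\xi/[1+(\ell-1)\gamma]_\xi$.
\end{proof}

\subsection{Edges between runs}
Now let $k$ and $\ell$ be arbitrary. For partitions $\zeta$ and $\xi$ with at
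most $k$ and $\ell$ parts respectively, put $\hat\zeta_i=\zeta_i+(k-i)\gamma$ and
$\hat\xi_j=\xi_j+(\ell-j)\gamma$. Let $\Re a>0$, $\Re\beta>0$ and
$d=\beta+a+(k-\ell-1)\gamma$. The integral of Alba, Fateev, Litvinov and
Tarnopolsky \cite{AFLT11}, in the form \cite[Theorem 1.1]{ARW21}, states that
\begin{multline}\label{AFLT}
\int P_\zeta(x)P_\xi[x+a/\gamma-1]\,\Delta(x)^{2\gamma}
\prod_{i=1}^kx_i^{\beta-1}(1-x_i)^{a-1}\,\dup x\\
=C'\,U_k(\zeta)\,P_\xi[k+a/\gamma-1]
\prod_{i=1}^k\frac{\Gamma(\beta+\hat\zeta_i)}{\Gamma(d+\hat\zeta_i)}
\prod_{i=1}^k\prod_{j=1}^{\ell}
\frac{\Gamma(d+\hat\zeta_i+\hat\xi_j)}{\Gamma(d+\gamma+\hat\zeta_i+\hat\xi_j)}.
\end{multline}
The integration is over $0<x_1<\dots<x_k<1$, and
$C'=\prod_{i=1}^k\Gamma(a+(i-1)\gamma)\Gamma(i\gamma)/\Gamma(\gamma)$.
The case $\ell=0$ is Kadell's integral \cite{Kadell97}.

\begin{proposition}\label{propOut}
With the above notation and $u=a-\gamma$,
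\begin{multline*}
\int P_\zeta(x)\,\Delta(x)^{2\gamma}\prod_{i=1}^kx_i^{\beta-1}(1-x_i)^{a-1}
\prod_{j=1}^{\ell}\Bigl((1-zy_j)^{-u}\prod_{i=1}^k(1-zx_iy_j)^{-\gamma}\Bigr)\dup x\\
=C'\sum_{\xi}z^{\abs{\xi}}\,U_k(\zeta)
\prod_{i=1}^k\frac{\Gamma(\beta+\hat\zeta_i)}{\Gamma(d+\hat\zeta_i)}\;
\frac{[u+k\gamma]_\xi\,U'_\ell(\xi)}{[1+(\ell-1)\gamma]_\xi}\\
\times\prod_{i=1}^k\prod_{j=1}^{\ell}
\frac{\Gamma(d+\hat\zeta_i+\hat\xi_j)}{\Gamma(d+\gamma+\hat\zeta_i+\hat\xi_j)}\,P_\xi(y).
\end{multline*}
\end{proposition}

\begin{proof}
By \eqref{Cauchy}, the product over $j$ on the left equals
\[
\sum_\xi z^{\abs{\xi}}\frac{h_\xi}{h'_\xi}P_\xi[x+u/\gamma]\,P_\xi(y).
\]
Integrate each term by \eqref{AFLT}, and use
$h_\xi P_\xi[k+u/\gamma]=[u+k\gamma]_\xi$ together with \eqref{U}.
\end{proof}

\section{Proof of the general $\A{n}$ Selberg integral}\label{sec4}

\subsection{Reduction to a power series identity}
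Let $\omega$ be the complex measure obtained from the integrand of \eqref{IJ} by
replacing each $\alpha_s$ by $a_s$ and omitting the last product. It is a
product, over the runs, of the measures of Theorem~\ref{thmW}. Its total mass is
therefore the gamma product in \eqref{main}, which we denote by $G$. Put
\begin{equation}\label{F}
F(z)=\prod_{s=1}^n\prod_{i=1}^{k_s}(1-z\xa{s}_i)^{\alpha_s-a_s}
\prod_{s\in J}\prod_{i,j}(1-z\xa{s}_i\xa{s+1}_j)^{-\gamma}
=\sum_{N\geq0}F_Nz^N.
\end{equation}
Each $F_N$ is a polynomial in the $\xa{s}_i$ and does not involve the $\beta_s$.
By construction, $I_J=\int F(1)\,\dup\omega$.

We use two standard facts about the integral of a product of powers of
polynomials over a bounded polyhedron. The set of exponents for which it
converges absolutely is open, by resolution of singularities, and convex, by
H\"older's inequality. Let $\Omega$ be the set of parameters for which $\omega$,
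without the factors $w$, has finite total variation. This is an open convex set,
and it contains all admissible parameters.

\begin{proposition}\label{propN}
For every $N\geq0$ we have the identity of meromorphic functions on $\Omega$
\begin{equation}\label{mom}
\int F_N\,\dup\omega=G\sum_{\|m\|=N}\,\prod_{s=1}^nT_sR_s.
\end{equation}
\end{proposition}

Theorem~\ref{thmA} follows from this. Indeed, $(b)_j/j!=O(j^{\Re b-1})$, so for
any $\epsilon>0$ and all $0\leq t<1$
\[
\sum_{j\geq0}\frac{\abs{(b)_j}}{j!}\,t^j\leq C_{b,\epsilon}\,(1-t)^{-\max\{\Re b,0\}-\epsilon}.
\]
Apply this to each factor of \eqref{F}. Admissibility says that the resulting
bound for $\sum_N\abs{F_N}$ is $\abs{\omega}$-integrable when $\epsilon=0$, and
so it remains integrable for small $\epsilon>0$. Hence
$I_J=\sum_N\int F_N\,\dup\omega$, with absolute convergence. The left-hand side
of \eqref{mom} is holomorphic wherever $w$ is defined, which justifies
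Remark~(2).

It suffices to prove \eqref{mom} for small irrational $\gamma>0$, real
$\alpha_s\geq1$, large positive $c$ and $\Re\beta_s\geq1$. These values lie in
$\Omega$ and form a set of uniqueness for meromorphic functions.

\subsection{Special values of the $\beta_s$}\label{secspecial}
Fix $N$. Take $\beta_s\geq1$ real for $s\in J$, and
\begin{equation}\label{lattice}
\beta_s=L_s+(k_{s+1}-k_s+1)\gamma\qquad(s\notin J),
\end{equation}
with integers $L_s>N$. We work modulo $z^{N+1}$ and integrate $F(z)\,\dup\omega$
over $\xa{1},\xa{2},\dots$ in turn. All the integrals converge absolutely.

The exponents in \eqref{F} split as follows. By \eqref{u},
\begin{align*}
a_s-\alpha_s&=u_s+(1-\gamma-u_{s+1})&&\text{for $s\notin J$},\\
a_s-\alpha_s&=u_s,\qquad a_s=u_{s+1}+\gamma&&\text{for $s\in J$}.
\end{align*}
Let $g_s$ be the function of $\xa{s}$ obtained by integrating, over
$\xa{1},\dots,\xa{s-1}$, all the factors that involve these variables, and then
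applying $M(u_s)$. Thus $g_1=M(u_1)1$ and $g_{n+1}=\int F(z)\,\dup\omega$.
Write $k=k_s$ and $\ell=k_{s+1}$. For $s\notin J$, Lemma~\ref{lemK} and
\eqref{lattice} give
\begin{equation}\label{step}
g_{s+1}=C\,M(u_{s+1})\,K\,M(1-\gamma-u_{s+1})
\bigl((\xa{s}_1\cdots\xa{s}_k)^{L_s}g_s\bigr),
\end{equation}
to which Proposition~\ref{propIn} applies. For $s\in J$, the function $g_{s+1}$
is obtained from $g_s$ by the transform of Proposition~\ref{propOut}, with
\[
(a,u,\beta,d)=(a_s,u_{s+1},\beta_s,d_s).
\]
The expansion of $g_1$ is the case $k=0$ of either proposition.

We next identify the partitions that occur. Define $\rho^{(s)}$ by
\[
\rho^{(s)}_i=\ea{s}_i-(k_s-i)\gamma=L_r+\cdots+L_{s-1}
\qquad\text{for $i$ in the $r$th block}.
\]
Then $\rho^{(s+1)}=\rho^{(s)}+(L_s^{k_s})$ for $s\notin J$, and $\rho^{(s)}=0$ at
the start of a run. By induction, $g_s$ is a combination of those $P_\eta$ with
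$\eta=\rho^{(s)}+\ma{s}$, where $\ma{s}$ has nonnegative entries and
$\abs{\ma{s}}\leq N$. Because $L_r>N$, such an $\eta$ is a partition precisely
when $\ma{s}$ is weakly decreasing on each block. For $s\notin J$, the condition
$\xi\supseteq\zeta$ of Proposition~\ref{propIn} reads $\ma{s}_i\leq\ma{s+1}_i$.
The step from $s$ to $s+1$ contributes $z^{\abs{\ma{s+1}}-\abs{\ma{s}}}$ if
$s\notin J$, and $z^{\abs{\ma{s+1}}}$ if $s\in J$.

Hence $g_{n+1}$ is a sum over the arrays $m$ of the introduction. The term
indexed by $m$ is $z^{\|m\|}$ times a product of coefficients from
Propositions~\ref{propIn} and~\ref{propOut}. The term $m=0$ is the constant term
of $g_{n+1}$, namely $G$. It remains to divide a general term by this one.

Write $e=\ea{s}$, $m=\ma{s}$ and $\eta=\rho^{(s)}+m$. Let an arrow denote
division by the value at $m=0$. Directly from the definitions,
\begin{align}
[b]_\eta&\;\to\;\prod_{i=1}^k(e_i+b-(k-1)\gamma)_{m_i},\label{r1}\\
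[b]_{\eta+(L_s^k)}&\;\to\;\prod_{i=1}^k(e_i+b+\beta_s-\ell\gamma)_{m_i}
\qquad(s\notin J).\label{r2}
\end{align}
Three groups of factors involve $\eta$.

(i) In the step that produces $g_s$, both propositions contribute
\[
\frac{[u_s+k_{s-1}\gamma]_\eta\,U'_k(\eta)}{[1+(k-1)\gamma]_\eta}.
\]
By \eqref{r1}, the ratio of brackets becomes
$\prod_i(e_i+p_s)_{m_i}/(e_i+1)_{m_i}$.

(ii) In the step that produces $g_{s+1}$, both propositions contribute
$U_k(\eta)$, since $U_k(\eta+(L_s^k))=U_k(\eta)$. For $s\notin J$ there is also
$[\ell\gamma]_\zeta/[u_{s+1}+k\gamma]_\zeta$ with $\zeta=\eta+(L_s^k)$. For
$s\in J$ there is instead
$\prod_i\Gamma(\beta_s+e_i+m_i)/\Gamma(d_s+e_i+m_i)$. Using \eqref{r2} in the
first case, we see that both become
$\prod_i(e_i+\beta_s)_{m_i}/(e_i+d_s)_{m_i}$.

By \eqref{U} and the relation $\eta_i-\eta_j+(j-i)\gamma=e_i-e_j+m_i-m_j$, the
product $U_k(\eta)U'_k(\eta)$ becomes the first line of \eqref{T}. Thus (i) and
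(ii) together give $T_s$.

(iii) There remain the double products, which couple $\eta$ to
$\xi=\rho^{(s+1)}+m'$. Here $m'=\ma{s+1}$, and we also write $e'=\ea{s+1}$.
For $s\notin J$ we have
\[
\xi_j-\zeta_i+(i-j)\gamma=e'_j-e'_i+m'_j-m_i.
\]
For $s\in J$ we have $\hat\eta_i+\hat\xi_j=e_i+e'_j+m_i+m'_j$. In either case the
double product becomes $R_s$.

This proves \eqref{mom} at the points \eqref{lattice}.

\subsection{General values of the $\beta_s$}\label{secgeneral}
Write the sum in \eqref{mom} as $Q_1/Q_2$, where $Q_1$ and $Q_2$ are polynomials
in the $\beta_s$. On the region $\Re\beta_s\geq1$, both $\int F_N\,\dup\omega$ and
$G=\int\dup\omega$ are bounded and holomorphic, because
$\abs{x^{\beta_s-1}}\leq1$ on $(0,1)$. Hence
\[
Q_2\int F_N\,\dup\omega-Q_1G
\]
is holomorphic and of polynomial growth there. It vanishes at all the points
\eqref{lattice}. Applying Carlson's theorem to one $\beta_s$ at a time, we
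conclude that it vanishes identically. This completes the proof of
Proposition~\ref{propN}, and with it that of Theorem~\ref{thmA}. \qed

\section{Increasing dimension vectors}\label{sec5}
In this section we prove Theorem~\ref{thmB}. Thus $J=\{n\}$ and $u_n=1-\gamma$.

\subsection{The series}
We repeat the argument of Section~\ref{sec4}, but keep the last exponent in the
measure. That is, $\omega$ is now the measure of Theorem~\ref{thmW} with
$\alpha=\alpha_n$, and
\[
F(z)=\prod_{s=1}^{n-1}\prod_{i=1}^{k_s}(1-z\xa{s}_i)^{\alpha_s-1}.
\]
The reduction to an identity for each $\int F_N\,\dup\omega$ is unchanged, and so
is the continuation of Section~\ref{secgeneral}. We may therefore assume
\eqref{lattice}, and take the $\alpha_s\geq1$ to be generic.

The functions $g_1,\dots,g_{n-1}$ are those of Section~\ref{secspecial}. As
$u_{n-1}=1-\alpha_{n-1}$, the function $g_{n-1}$ already contains every factor of
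$F(z)$. Write $k=k_{n-1}$, $\ell=k_n$ and
$\zeta=\rho^{(n)}+\ma{n-1}$. By Lemma~\ref{lemK} and the case $\xi=0$ of
\eqref{AFLT}, the last two integrations send $P_{\rho^{(n-1)}+\ma{n-1}}$ to a
constant times
\[
\frac{[k\gamma]_\zeta\,U_\ell(\zeta)}{[1+(k-1)\gamma]_\zeta}\,
\frac{[\beta_n+(\ell-1)\gamma]_\zeta}{[\alpha_n+\beta_n+(2\ell-2)\gamma]_\zeta}.
\]
The first fraction equals $[\ell\gamma]_\zeta U_k(\zeta)/[u_n+k\gamma]_\zeta$.
This is exactly the factor (ii) of Section~\ref{secspecial}, and so it completes
$T_{n-1}$. The second fraction, divided by its value at $\ma{n-1}=0$, is the last
product in \eqref{mono}. The power of $z$ is $\abs{\ma{n-1}}$, and \eqref{mono}
follows.

\subsection{Truncation}
For fixed $\ma{n-1}$ let $S(\ma{n-1})$ be the finite sum of the summand of
\eqref{mono} over $\ma{1},\dots,\ma{n-2}$. Since
$\ea{s}_i+d_s=\ea{s+1}_i+p_{s+1}$ for $s<n$, the denominator
$(\ea{s}_i+d_s)_{\ma{s}_i}$ of $T_s$ divides the numerator
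$(\ea{s+1}_i+p_{s+1})_{\ma{s+1}_i}$ of $T_{s+1}$ for $s\leq n-2$. Hence
$S(\ma{n-1})$ is a polynomial in $\alpha_1,\dots,\alpha_{n-1}$.

At the points \eqref{lattice}, with $N\geq\abs{\ma{n-1}}$, we have shown that
$S(\ma{n-1})$ is the coefficient of $P_{\rho^{(n-1)}+\ma{n-1}}$ in $g_{n-1}$,
times a factor independent of $\alpha_1,\dots,\alpha_{n-1}$. By polynomiality
this holds for all values of these exponents.

Now let $\alpha_s=1+\nu'_s-\nu_s\gamma$, so that
\[
M(1-\alpha_s)=M(\gamma)^{\nu_s}M(-1)^{\nu'_s}.
\]
By \eqref{step}, up to a constant, $g_{n-1}$ is obtained from $1$ by applying
$M(1-\alpha_1),\dots,M(1-\alpha_{n-1})$ in this order. Between consecutive
applications we multiply by $\prod_i(\xa{s}_i)^{L_s}$ and apply $K$. These
intermediate operations leave the existing blocks of $m$ unchanged and append a
block of zeros. By the Pieri rules, the $r$th block of $\ma{n-1}$ is therefore
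built from the empty partition by adding $N_r$ horizontal strips and $N'_r$
vertical strips, in some order.

Suppose that a partition has at most $i$ parts exceeding $j$. After adding a
horizontal strip it has at most $i+1$ parts exceeding $j$. After adding a
vertical strip it has at most $i$ parts exceeding $j+1$. So only those
$\ma{n-1}$ that satisfy the restriction of Theorem~\ref{thmB} occur in $g_{n-1}$.

For any other $\ma{n-1}$, the sum $S(\ma{n-1})$ vanishes at all the points
\eqref{lattice} and for all small irrational $\gamma>0$. It is a rational
function of $\alpha_n$, $\gamma$ and the $\beta_s$, so it vanishes identically.
This proves Theorem~\ref{thmB}. \qed

\section{Two simple examples}\label{sec6}

\subsection{The case $n=2$}
For $k_1\leq k_2$, Theorem~\ref{thmB} gives
\begin{multline*}
I_{\{2\}}=G_{k_1,k_2}(\alpha_2;\beta_1,\beta_2)
\sum_\eta\frac{P_\eta[k_1]}{h'_\eta}\,
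\frac{[1-\alpha_1]_\eta\,[\beta_1+(k_1-1)\gamma]_\eta}
{[1+\beta_1+(2k_1-k_2-2)\gamma]_\eta}\\
\times\frac{[\beta_1+\beta_2+(k_1-2)\gamma]_\eta}
{[\alpha_2+\beta_1+\beta_2+(k_1+k_2-3)\gamma]_\eta},
\end{multline*}
summed in order of increasing $\abs{\eta}$. This agrees with the result of
expanding $\prod_i(1-\xa{1}_i)^{\alpha_1-1}$ in Jack polynomials and applying
\cite[Theorem 6.1]{Warnaar09}. For $k_1=k_2=1$ it is the ${}_3F_2(1)$ of
Remark~(5).

For a decreasing dimension vector, take $(k_1,k_2)=(k,1)$, $J=\{1,2\}$ and $c=0$
in Theorem~\ref{thmA}. Then $\ma{1}=0$, and with $a=\alpha_1+\alpha_2-\gamma$,
\[
I_{\{1,2\}}=G_k(\alpha_1;\beta_1)\frac{\Gamma(a)\Gamma(\beta_2)}{\Gamma(a+\beta_2)}\,
{}_3F_2\biggl[\genfrac{}{}{0pt}{}
{\beta_2,\,\alpha_1+(k-1)\gamma,\,\alpha_1+\beta_1+(k-2)\gamma}
{a+\beta_2,\,\alpha_1+\beta_1+(2k-2)\gamma};1\biggr].
\]

\subsection{The case $(k_1,k_2,k_3)=(1,1,1)$}
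Put $b_s=\beta_1+\cdots+\beta_s-(s-1)\gamma$. Then \eqref{mono} reads
\begin{multline*}
I_{\{3\}}=G_{1,1,1}(\alpha_3;\beta_1,\beta_2,\beta_3)
\sum_{j=0}^{\infty}
\frac{(1+b_1-\alpha_2)_j(b_2)_j(b_3)_j}{(1+b_1-\gamma)_j(1+b_2-\gamma)_j(\alpha_3+b_3)_j}\\
\times\sum_{i=0}^j
\frac{(1+\gamma-\alpha_1-\alpha_2)_i(b_1)_i}{i!\,(1+b_1-\alpha_2)_i}\,
\frac{(1-\gamma)_{j-i}}{(j-i)!}.
\end{multline*}
For $\alpha_1=\alpha_2=1$ the inner sum is the coefficient of $z^j$ in
$(1-z)^{1-\gamma}(1-z)^{\gamma-1}$, so only $j=0$ contributes. This shows that
the truncation in Theorem~\ref{thmB} comes from cancellation in the inner sums
and not from the vanishing of individual terms.

\begin{thebibliography}{99}

\bibitem{AFLT11}
V.~A. Alba, V.~A. Fateev, A.~V. Litvinov and G.~M. Tarnopolskiy,
\emph{On combinatorial expansion of the conformal blocks arising from AGT
conjecture}, Lett. Math. Phys. \textbf{98} (2011), 33--64.

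\bibitem{ARW21}
S.~P. Albion, E.~M. Rains and S.~O. Warnaar,
\emph{AFLT-type Selberg integrals},
Comm. Math. Phys. \textbf{388} (2021), 735--791; arXiv:2001.05637.

\bibitem{ARW23}
S.~P. Albion, E.~M. Rains and S.~O. Warnaar,
\emph{Elliptic $\A{n}$ Selberg integrals}, arXiv:2306.02442.

\bibitem{AMOS95}
H.~Awata, Y.~Matsuo, S.~Odake and J.~Shiraishi,
\emph{Excited states of the Calogero--Sutherland model and singular vectors of
the $W_N$ algebra}, Nuclear Phys. B \textbf{449} (1995), 347--374.

\bibitem{CPT20}
I.~Coman, E.~Pomoni and J.~Teschner,
\emph{Trinion conformal blocks from topological strings},
J. High Energy Phys. (2020), no.~9, 078.

\bibitem{FL09}
V.~A. Fateev and A.~V. Litvinov,
\emph{Correlation functions in conformal Toda field theory II},
J. High Energy Phys. (2009), no.~1, 033; arXiv:0810.3020.

\bibitem{Gaiotto12}
D.~Gaiotto, \emph{$N=2$ dualities}, J. High Energy Phys. (2012), no.~8, 034.

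\bibitem{Kadell97}
K.~W.~J. Kadell, \emph{The Selberg--Jack symmetric functions},
Adv. Math. \textbf{130} (1997), 33--102.

\bibitem{Macdonald95}
I.~G. Macdonald, \emph{Symmetric Functions and Hall Polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem{MP15}
V.~Mitev and E.~Pomoni, \emph{Toda 3-point functions from topological strings},
J. High Energy Phys. (2015), no.~6, 049.

\bibitem{MV00}
E.~Mukhin and A.~Varchenko,
\emph{Remarks on critical points of phase functions and norms of Bethe vectors},
Adv. Stud. Pure Math. \textbf{27} (2000), 239--246.

\bibitem{Rains05}
E.~M. Rains, \emph{$\textup{BC}_n$-symmetric polynomials},
Transform. Groups \textbf{10} (2005), 63--132.

\bibitem{SV91}
V.~V. Schechtman and A.~N. Varchenko,
\emph{Arrangements of hyperplanes and Lie algebra homology},
Invent. Math. \textbf{106} (1991), 139--194.

\bibitem{Selberg44}
A.~Selberg, \emph{Bemerkninger om et multipelt integral},
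Norsk Mat. Tidsskr. \textbf{26} (1944), 71--78.

\bibitem{Stanley89}
R.~P. Stanley, \emph{Some combinatorial properties of Jack symmetric functions},
Adv. Math. \textbf{77} (1989), 76--115.

\bibitem{TV03}
V.~Tarasov and A.~Varchenko,
\emph{Selberg-type integrals associated with $\mathfrak{sl}_3$},
Lett. Math. Phys. \textbf{65} (2003), 173--185.

\bibitem{Warnaar09}
S.~O. Warnaar, \emph{A Selberg integral for the Lie algebra $\A{n}$},
Acta Math. \textbf{203} (2009), 269--304; arXiv:0708.1193.

\bibitem{Warnaar10}
S.~O. Warnaar, \emph{The $\mathfrak{sl}_3$ Selberg integral},
Adv. Math. \textbf{224} (2010), 499--524.

\bibitem{Wimp83}
J.~Wimp, \emph{Irreducible recurrences and representation theorems for
${}_3F_2(1)$}, Comput. Math. Appl. \textbf{9} (1983), 669--678.

\bibitem{Wyllard09}
N.~Wyllard, \emph{$A_{N-1}$ conformal Toda field theory correlation functions
from conformal $\mathcal N=2$ $SU(N)$ quiver gauge theories},
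J. High Energy Phys. (2009), no.~11, 002.

\bibitem{YCWZ26}
Q.-J. Yuan, L.-F. Chen, B.~Wang and K.~Zhang,
\emph{Rank reduction of generalized Jack and Macdonald polynomials and the AGT
correspondence}, arXiv:2612.48695.

\end{thebibliography}

\end{document}
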